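# Unification with any number of vector-like fermions: a two-loop classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which sets of TeV-scale vector-like fermions unify the gauge couplings at two loops, with no prior limit on the number of representations, their dimensions or their multiplicities. Every multiplet has its own mass. For unification to 1% between $10^{16}$ and $10^{17}$ GeV with $\alpha_{\rm GUT}\le0.04$, there are exactly 48 solutions. Only four of them have the two-representation form covered by earlier scans with independent masses. At most 22 more appear when the upper limit is raised to $10^{18}$ GeV, and we show that twelve of these unify below $1.4\times10^{18}$ GeV. For all of these spectra except the two smallest, we prove that the Higgs quartic coupling stays positive up to the unification scale, whatever the masses in the allowed window. The derivation is analytic.

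## 1 Introduction

Gauge coupling unification suggests new particles whether or not the hierarchy problem is solved at the weak scale. Vector-like fermions are the simplest candidates, since they are anomaly free and their masses are protected by chiral symmetry. It is therefore useful to know all the ways in which they can achieve unification.

Following an early survey by Rizzo [1], Bhattacherjee, Byakti, Kushwaha and Vempati [2] scanned such extensions of the Standard Model (SM) at two loops. They found nine models with two representations and a stable Higgs potential. With three or four representations they fixed all masses at 1 TeV, and only one solution reached $10^{16}$ GeV. Kowalska and Kumar [3] enlarged the two-representation list to thirteen. They left three or more representations with independent masses open, because the cost of the scan grows exponentially.

General results exist at one loop for a common mass. Giudice and Romanino [4] showed that unification then depends on two integers $A$ and $B$, and the resulting lattice was studied further in [5]. Ref. [4] singled out $(A,B)=(0,2)$ and listed the six smallest members of this class. At that order the class predicts $\alpha_s(M_Z)=0.102$, well below the measured value. Its viability thus rests on two-loop and threshold effects which, as noted in [4], differ from member to member. The same effects can make other classes viable, as the scans [2,3] show.

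We take the labels $A,B$ from [4] and bound these effects uniformly over all spectra. This gives a necessary and sufficient condition at two loops, for arbitrary representations and independent masses, in a stated range of $M_{\rm GUT}$ and $\alpha_{\rm GUT}$. That vector-like fermions can stabilise the Higgs potential through the gauge couplings is known from numerical studies of particular models [2,6,7]. We prove it for a whole family at once.

Section 2 collects the renormalisation group (RG) equations and inputs. Section 3 states the results, Section 4 derives the classification, and Section 5 treats the Higgs potential. Section 6 gives a summary and the limitations. The group factors and two-loop beta functions are in the appendices.

## 2 RG equations

### 2.1 One-loop coefficients

A *spectrum* is a finite collection of non-singlet fermion multiplets $(R_3,R_2,Y)$. Each is a Dirac fermion, or a Majorana fermion if the representation is real. The new fermions have no Yukawa couplings. We require that they fit into $SU(5)$ representations of some dimension. This means [5] that $Y-(d_2-1)/2+\tau/3$ is an integer, where $d_i=\dim R_i$ and $\tau$ is the triality of $R_3$.

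To a Dirac multiplet we assign
$$p=2T(R_3)d_2,\qquad q=2T(R_2)d_3,\qquad r=6d_3d_2Y^2 ,$$
and to a Majorana multiplet half of these values. For a spectrum they are summed. The one-loop coefficients are
$$b=\left(\tfrac{41}{10},-\tfrac{19}{6},-7\right)+\left(\tfrac{2r}{15},\tfrac{2q}{3},\tfrac{2p}{3}\right),\tag{2.1}$$
and the integers of [4] are
$$A=q-p,\qquad B=(2p+3q-r)/6 .$$

### 2.2 Two-loop evolution

Put $a_i=1/\alpha_i$, $h_i=\alpha_i/4\pi$, $\kappa=1/16\pi^2$ and $t=\ln(\mu/10\,{\rm TeV})/2\pi$. Keeping the top Yukawa coupling only, the equations are [8]
$$\frac{da_i}{dt}=-b_i-\sum_jm_{ij}h_j+c_i\kappa y_t^2,\qquad c=\left(\tfrac{17}{10},\tfrac32,2\right),\tag{2.2}$$
$$m^{\rm SM}=\begin{pmatrix}199/50&27/10&44/5\\ 9/10&35/6&12\\ 11/10&9/2&-26\end{pmatrix}.$$
Above its mass, a multiplet contributes $\delta b_i$ as in (2.1), and
$$\delta m_{ij}=\delta b_i\,(3C_j+5N_i\delta_{ij}).\tag{2.3}$$
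Here $C_j$ are its Casimirs, with $C_1=3Y^2/5$, and $N=(0,2,3)$.

The classification uses nothing about $y_t$ except $y_t\le1$. This is automatic when $y_t$ runs at one loop, which suffices in (2.2), because larger gauge couplings push $y_t$ below its SM value. For the spectra of Theorem 2 we also establish it at two loops.

### 2.3 Higgs self coupling

With potential $\lambda|H|^4$, $x=y_t^2$ and $u_i=g_i^2$, we write
$$\frac{d\lambda}{d\ln\mu}=\kappa\beta,\qquad \frac{dx}{d\ln\mu}=-2\kappa x\gamma .\tag{2.4}$$
The two-loop functions $\beta$ and $\gamma$ are given in Appendix B.

### 2.4 Inputs and criteria

We use the $\overline{\rm MS}$ values at 200 GeV from [9]:
$$g_3=1.15251,\quad g=0.64683,\quad g'=0.35885,\quad y_t=0.92378,\quad\lambda=0.12353 .$$
They correspond to $M_t=172.5$ GeV, $M_h=125.25$ GeV and $\alpha_s(M_Z)=0.1179$.

Simpson's rule suffices for the short SM evolution to 1 TeV. At the two ends and the logarithmic midpoint, $\gamma=8.86,\,8.05,\,7.39$ and $\beta=-3.014,\,-2.578,\,-2.238$. The result is
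$$(u_1,u_2,u_3)=(0.2186,\,0.4077,\,1.1117),\qquad x=0.7239,\qquad\lambda=0.0971 .\tag{2.5}$$
In the pure SM the inverse couplings at 10 TeV would be
$$a^0=(55.957,\ 31.949,\ 13.928).\tag{2.6}$$
We take (2.5) and (2.6) as boundary data.

Masses are *admissible* if they lie between 1 and 10 TeV for colourless multiplets, and between 1.5 and 10 TeV for coloured ones. Copies of one representation need not be degenerate. The threshold of a multiplet $F$ is at $t=-d_F$, with $0\le d_F\le0.3665$ if it is colourless and $0\le d_F\le0.3020$ if it is coloured.

The couplings *unify* at $M_{\rm GUT}$ if $\max_i a_i/\min_i a_i\le1.01$ there, and we set $\alpha_{\rm GUT}=\alpha_2(M_{\rm GUT})$. As in [2], we regard $M_{\rm GUT}\ge10^{16}$ GeV as safe from proton decay. Above about $10^{17}$ GeV, Planck-suppressed operators can compete with a 1% criterion, so we treat that range separately. The scales $10^{16}$, $10^{17}$ and $10^{18}$ GeV correspond to
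$$t_{16}=4.3976,\qquad t_{17}=4.7641,\qquad t_{18}=5.1306 .$$

## 3 Gauge coupling unification with any number of representations

Ten multiplets will appear:
$$Q(3,2,\tfrac16),\quad U(3,1,\tfrac23),\quad D(3,1,-\tfrac13),\quad L(1,2,\tfrac12),\quad E(1,1,1),$$
$$V(1,3,0),\quad G(8,1,0),\quad T(1,3,1),\quad S(6,1,-\tfrac23),\quad S'(6,1,\tfrac13).$$
$V$ and $G$ are Majorana and the others are Dirac. When $p=q$ we call the common value $n$.

**Theorem 1.**

(a) *A spectrum unifies for some admissible masses, with $\alpha_{\rm GUT}\le0.04$ and $10^{16}\le M_{\rm GUT}/{\rm GeV}\le10^{17}$, if and only if $A=0$, $B=2$ and $n\le6$. These are the 48 spectra of Table 1. For the 33 spectra with $w_{\max}<0$, the unification can be made exact.*

(b) *If the upper limit is raised to $10^{18}$ GeV, the only further candidates are the 22 spectra with $A=0$, $B=3$ and $n\le6$. They are obtained by deleting one $E$ from an entry of Table 1. The twelve of them with $n\ge5$ and no $Q$ unify, for suitable admissible masses, between $10^{17}$ and $1.4\times10^{18}$ GeV.*

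| $n$ | $SU(2)$ non-singlets | $SU(2)$ singlets (each entry is one model) | $w_{\max}$ |
|---|---|---|---|
| 3 | Q | D | 0.345 |
| 3 | V+L | G | 0.18 |
| 4 | Q+L | 2D | 0.22 |
| 4 | V+2L | G+D | 0.05 |
| 4 | 2V | 4D; G+U; G+D+E | −0.11 |
| 5 | Q+2L | 3D; G+E | 0.17 |
| 5 | Q+V | 2D+U; 3D+E; G+2E | −0.01 |
| 5 | V+3L | S′; G+2D | 0.07 |
| 5 | 2V+L | 5D; G+D+U; S′+E; G+2D+E | −0.11 |
| 6 | 2Q | 2U; D+U+E; 2D+2E | 0.07 |
| 6 | Q+3L | 4D; G+U; G+D+E | 0.09 |
| 6 | Q+V+L | 3D+U; 4D+E; G+U+E; G+D+2E | −0.09 |
| 6 | 6L | 2G | 0.12 |
| 6 | T+V | 2G | −0.02 |
| 6 | V+4L | S′+D; G+3D; 2G+E | −0.02 |
| 6 | 2V+2L | 6D; S′+U; G+2D+U; S′+D+E; G+3D+E; 2G+2E | −0.17 |
| 6 | 3V | S+D; 5D+U; G+D+2U; the six entries of the previous row, each with one more E | −0.25 |

*Table 1. The solutions in Theorem 1(a). The last column bounds the mismatch $a_2-a_3$ at the scale where $a_1=a_3$, when the non-singlets have their lowest admissible masses and the singlets lie at 10 TeV.*

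**Theorem 2.** *Let $4\le p,q\le6$ and $r\le18$. For all admissible masses, the two-loop equations give $0<\lambda<0.5$ from 1 TeV to $1.4\times10^{18}$ GeV, as long as $\alpha_1\le0.05$.*

Theorem 2 applies, up to $M_{\rm GUT}$, to the 46 spectra of Table 1 with $n\ge4$ and to all 22 spectra of part (b).

Four entries of Table 1 have two representations: 6L+2G, 2V+4D, 2Q+2U and Q+D. These are models 2, 3, 4 and 7 of [2]. Fourteen entries have three representations, and thirty have four to six. Part (b) includes model 9 of [2], which is 3V+6D. The other eleven solutions in (b) lie outside both the two-representation scans and the one-loop class of [4].

## 4 Derivation of the classification

In Sections 4.1–4.4 we suppose that a spectrum unifies at some $t_G\in[t_{16},t_{18}]$ with $\alpha_{\rm GUT}\le0.04$. Then $a_2(t_G)\ge25$ and every $a_i(t_G)\ge24.75$. We write
$$J_j(t)=\int_0^th_j\,dt',\qquad v=a_2-a_3,\qquad z=a_1-a_3 .$$

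### 4.1 The representations that can occur

Fermions lower every $a_i$, so $a_i(0)\le a_i^0+0.007$, where the allowance covers the top term. By (2.3), any spectrum has
$$m_{22}\ge\tfrac{35}6+\tfrac{49}6q,\qquad m_{33}\ge-26+\tfrac{38}3p .$$
Also $a_3<52$ throughout, so the $h_3$ term outweighs the top term in the equations for $a_1$ and $a_2$. Three bounds follow.

- If $q\ge7$, then $da_2/dt\le-\frac32-63/(4\pi\cdot31.96)$. Hence $a_2(t_G)<24.7$, which is excluded.
- If $p\ge7$, then $da_3/dt\le2.347-62.6h_3$, and so $a_3\le13.94+2.35t$. Inserting this in $h_3$ and integrating up to at most $t_{18}$ gives $a_3(t_G)<24.7$, which is excluded.
- The inequality $24.75\le a_1(t_G)\le55.97-(4.1+2r/15)t_{16}$ gives $r\le22$.

The conditions $p,q\le6$ leave only $(R_3,R_2)=(1,1),(1,2),(1,3),(3,1),(3,2),(6,1),(8,1)$. For these, every allowed hypercharge not listed in Section 3 gives $r\ge24$. Only the ten multiplets remain, and their coefficients are in Appendix A.

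### 4.2 Bounds on the running

Between 1 and 10 TeV we have $h_1\le0.0015$ and $0.00249\le h_2\le0.0027$. Between 1.5 and 10 TeV we have $0.0057\le h_3\le0.00677$. Integrating (2.2) up to $t=0$ gives
$$a_i(0)=a_i^0-\sum_F\delta b_i^F\,d_F\,(1+\eta_i^F)+\epsilon_i .\tag{4.1}$$
Here $\eta_i^F$ is the average of $3\sum_jC_jh_j+5N_ih_i$ above the threshold. Thus $0\le\eta_3\le0.171$ and $0\le\eta_{1,2}\le0.07$, with $\eta_1\le0.02$ for colourless multiplets.

The remainder $\epsilon_i$ is the change in the SM two-loop terms. The mean shift of $h_3$ between 1.5 and 10 TeV is below $3.6\times10^{-4}$, and the top term changes any $a_i$ by less than $0.0034$. Including rounding, the remainder is at most $0.007$ in size. This holds for each $a_i$, for $v$ and $z$, and for the combination $w$ of Section 4.5.

**Lemma.** *Let $p,q\le6$, $r\le22$ and $0\le t\le5.2$. As long as $a_1\ge20$,*
$$\begin{aligned}
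55.95-0.053r-(4.19+0.143r)t&\le a_1,\\
31.94-0.262q+(3.03-0.72q)t&\le a_2\le31.96+(\tfrac{19}6-\tfrac{2q}3)t,\\
13.92-0.236p+(7.16-0.79p)t&\le a_3\le13.94+(7-\tfrac{2p}3)t .
\end{aligned}$$
*The last line is for $p\ge3$. For smaller $p$, the lower bound with $p=3$ holds.*

*Proof.* The values at $t=0$ follow from (4.1). The upper bounds hold because the total two-loop term in (2.2) is negative. For the lower bounds, suppose that $h_1,h_2\le0.004$ and $h_3\le0.0064$. Appendix A then bounds $\sum_jm_{ij}h_j$ by
$$0.084+0.009r,\qquad0.104+0.05q,\qquad0.115p-0.144$$
for $i=1,2,3$. This gives the stated slopes. They keep $a_2>23.6$ and $a_3>12.5$, so the supposed bounds persist. ∎

A linear function $c+st$ in place of $a_j$ gives $J_j=\ln(1+st/c)/(4\pi s)$. The Lemma therefore supplies bounds $J_j^-\le J_j\le J_j^+$, listed in Table 2. It also gives $J_1\le0.010,\ 0.0113,\ 0.013$ at $t=t_{16},\ t_{17},\ 5.2$.

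| $q$ (for $J_2$) or $p$ (for $J_3$) | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $J_2^-(t_{16})$ | 101 | 105 | 110 | 116 |
| $J_2^+(t_{17})$ | 115 | 122 | 130 | 140 |
| $J_2^+(t_{18})$ | 123 | 131 | 141 | 152 |
| $J_3^-(t_{16})$ | 150 | 158 | 166 | 176 |
| $J_3^+(t_{16})$ | 159 | 171 | 185 | 203 |
| $J_3^-(t_{17})$ | 158 | 166 | 176 | 187 |
| $J_3^+(t_{17})$ | 167 | 180 | 196 | 215 |
| $J_3^-(t_{18})$ | 166 | 175 | 185 | 197 |

*Table 2. Bounds on the two-loop integrals in units of $10^{-4}$, rounded outwards.*

Since $a_2<50$, unification always requires $|v|,|z|<0.5$.

### 4.3 Exclusion of $A\neq0$

Suppose $A\ge1$, so that $p\le5$. We integrate (2.2) and bound each multiplet's contribution with (4.1) and Appendix A. At $t=t_{16}$ this gives
$$v\le18.058-\left(\tfrac{23}6+\tfrac{2A}3\right)t+0.236p+\left(\tfrac{50p}3-38\right)J_3-\left(\tfrac43+\tfrac{49q}6\right)J_2 .\tag{4.2}$$
The constant includes $0.03$ for the $J_1$ term. The mixed entries $m_{23},m_{32}$ of $Q$ respect this bound because $16J_3>3J_2$. Beyond $t_{16}$, $v$ decreases.

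For $p\le4$, (4.2) gives $v<-0.75$. For $(p,q)=(5,6)$ it gives $v<-0.296$, whereas unification requires $v\ge-0.01a_2\ge-0.283$. Both cases are excluded.

Now suppose $A\le-1$. The same procedure gives, for $t\le t_{18}$,
$$v\ge17.924-\left(\tfrac{23}6+\tfrac{2A}3\right)t-0.262q+\left(\tfrac{38p}3-38\right)J_3-\left(\tfrac43+\tfrac{32q}3\right)J_2 .\tag{4.3}$$
The constant includes $-0.09$ for the $J_1$ and top terms. Each $Q$ costs an extra $8J_3<0.2$. This is covered by its threshold shift, which is at least $-0.25$, while (4.3) allows it $-0.786$.

For given $p$, the bound is weakest at $q=p-1$ and $t=t_{18}$. For $p=6$ it gives $v>0.34$, whereas unification requires $v\le0.01a_3<0.30$. For $p\le5$ it gives $v>0.51$. Hence $A=0$.

### 4.4 The value of $B$

We now have $p=q=n$ and $r=5n-6B$. Let $n_Q\le n/3$ be the number of copies of $Q$. The function $z$ is strictly decreasing, and Appendix A gives
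$$z\le42.036-(11.1-0.8B)t+0.236n+\left(\tfrac{50n}3-34.8\right)J_3+(1.8+2.7n_Q)J_2 .\tag{4.4}$$

For $B\ge2$, which implies $n\ge3$, we also need a lower bound. The coefficient of $J_3$ in $z$ satisfies
$$m_{33}-m_{13}\ge16n-34.8-2.2r-5n_Q>0,$$
so $J_3$ may be replaced by $J_3^-$. At $t_{16}$ or $t_{17}$, the threshold and two-loop terms of each multiplet then add up to at least $16p_FJ_3^--0.065r_F$, less a further $0.05$ for $Q$. The tightest cases are $T$ and $Q$. Therefore
$$z\ge41.99-(11.1-0.8B)t+(16n-34.8)J_3^--0.065r-0.05n_Q .\tag{4.5}$$

There are four cases, and in each the conclusion holds for all admissible masses.

- **$B\le1$.** Here $r\le22$ forces $n\le5$. Eq. (4.4) gives $z(t_{16})<-1.1$, which is excluded.
- **$B=2$.** Eq. (4.5) gives $z(t_{16})>0.16,\ 0.10,\ 0.06,\ 0.01$ for $n=3,4,5,6$. Eq. (4.4) gives $z(t_{17})<-0.3$. So $a_1$ and $a_3$ cross exactly once between $10^{16}$ and $10^{17}$ GeV.
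- **$B=3$.** Eq. (4.5) gives $z(t_{17})>0.8$, so $t_G>t_{17}$.
- **$B\ge4$.** Eq. (4.5) gives $z(t_{17})>4.5$. Since $dz/dt>-8$, we get $z(t_{18})>1.5$, which is excluded.

This proves the necessity statements of Theorem 1.

To list the solutions, choose $Q,L,V,T$ with $q=n$, and then $D,U,G,S,S'$ to reach $p=n$. Keep the choices with $r\le5n-12$, and fill the remainder with copies of $E$. This gives the $2+5+11+30=48$ entries of Table 1. Deleting one $E$ lowers $r$ by 6 and so raises $B$ by one, which gives the 22 spectra with $B=3$.

### 4.5 Existence for $B=2$

Here $r\le18$, so the Lemma keeps $a_1>22$ up to $t_{17}$. We now define $t_G$ by $z(t_G)=0$, and put
$$w=a_2-\tfrac25a_1-\tfrac35a_3 .$$
At $t_G$, $w$ equals the full mismatch $a_2-a_3$. From (2.2),
$$-\frac{dw}{dt}=\omega+\sum_j\rho_jh_j+0.38\,\kappa y_t^2,\tag{4.6}$$
where $\omega$ and $\rho_j$ are sums over the SM and the active multiplets, with the values in Appendix A. Above all thresholds $\omega=1/30$. Eq. (2.6) gives $w^0=1.209$.

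Place the $SU(2)$ singlets at 10 TeV. Give each non-singlet $d_F=\sigma d_F^{\max}$, with $0\le\sigma\le1$. Since the zero of $z$ is simple, $t_G$ and $w(t_G)$ depend continuously on $\sigma$.

**At $\sigma=0$.** We have $\rho_2\le2.06+10.67n$, $\rho_3\le24.08-3.7n$ and $\rho_1\le-1.35+0.171r$. With the upper bounds at $t_{17}$, integration of (4.6) gives
$$w(t_G)>0.4,\ 0.3,\ 0.18,\ 0.04\qquad(n=3,4,5,6).$$

**At $\sigma=1$.** Below 10 TeV each non-singlet has $\sum_j\rho_j^Fh_j\ge0$. It therefore lowers $w(0)$ by at least $\omega_Fd_F$.

The right side of (4.6) is positive between $t_{16}$ and $t_{17}$. The tightest case is $n=6$, where it exceeds
$$\tfrac1{30}+47(0.0028)-42.5(0.00344)-4(0.004)>0 .$$
Hence $w(t_G)\le w(t_{16})$. Using $-\rho_1\le1.352+0.143r$, we obtain
$$w(t_G)\le1.084+0.0015r-\sum_F\omega_Fd_F-\rho_2J_2^-(t_{16})-\rho_3J_3(t_{16}).\tag{4.7}$$
In the last term we use $J_3^+$ if $\rho_3<0$, and $J_3^-$ otherwise. Maximising over each row gives the last column of Table 1, apart from its first entry. For example, 6L+2G gives
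$$1.111-1.114-48.89(0.0116)+33.52(0.0203)<0.12 .$$

**The unified coupling.** For $n\le5$ the Lemma gives $a_2(t_G)>27.9$. For $n=6$,
$$a_2(t_G)\ge30.368-\tfrac56t_{17}-69.84J_2^+-12J_3^+-5.7J_1^+>25 .$$
The extra $8J_3^+$ from each $Q$ is offset by its smaller threshold shift and smaller $m_{22}$. Thus $\alpha_{\rm GUT}<0.04$, and any mismatch $|w|\le0.24$ is within 1%.

If $w(t_G)\le0$ at $\sigma=1$, continuity gives exact unification for some $\sigma$. Otherwise $0<w(t_G)\le0.22$ at $\sigma=1$, which suffices.

**The spectrum Q+D.** Here we insert the actual masses. At $\sigma=1$, (4.1) gives $42.42<z(0)<42.46$. The two-loop contribution to $z(t_G)$ lies between $0.02$ and $0.07$, so $4.46<t_G<4.48$. We also have
$$a_1\ge55.9-4.62t,\qquad a_2\le31.36+\tfrac76t,\qquad a_3\le13.54+5t .$$
These give $J_1<0.008$, $J_2>0.0104$, $J_3>0.0154$ and $a_1(t_G)>35.2$. Then
$$w(t_G)<1.217-0.346-0.148-24.63J_2-8.64J_3+1.40J_1<0.345 ,$$
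which is less than 1% of $a_1$. This completes part (a).

### 4.6 Existence for $B=3$

Let $n=5$ or $6$, with no $Q$. Then $r\le12$, and the Lemma holds up to $t=5.2$. By (4.4) and (4.5), $z$ vanishes at some $t_G>t_{17}$, with $t_G<5.09$ for $n=5$ and $t_G<5.18$ for $n=6$. Above all thresholds $\omega=53/150$.

This time we keep the colourless multiplets at 10 TeV and give the coloured ones $d_F=\sigma d_F^{\max}$.

At $\sigma=0$ we have $\rho_2\ge2.05+7.8n$, $-\rho_3\le10.43n-24.08$ and $-\rho_1\le2.7$. Eq. (4.6) then gives $w(t_G)<-0.1$.

At $\sigma=1$, each unit of $p$ raises $w$ by at least $0.165+8J_3$. This is checked for $D,U,G,S'$ using $h_3\ge0.0057$ below 10 TeV and $J_3\ge0.0176$. Since $\rho_1<0$,
$$w(t_G)\ge1.189+0.165n-\tfrac{53}{150}t_G+(8n-24.08)J_3^--(2.06+10.67n)J_2^+ .$$
The right side decreases with $t_G$, so we evaluate it at the upper limit.

- For $n=5$: $J_3^-=0.0184$ and $J_2^+=0.0139$ give $w>-0.27$, while $a_2>27.7$.
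- For $n=6$: $J_3^-=0.0198$ and $J_2^+=0.0154$ give $w>-0.20$, while $a_2>23.6$.

So either $w(t_G)$ vanishes for some $\sigma$, or it is within 1% at $\sigma=1$. This proves part (b). ∎

## 5 Stability of the Higgs potential

We prove Theorem 2 by showing that the flow cannot leave a region of the form
$$u_3\ge\phi(x),\qquad f(x)<\lambda<0.5,\qquad x\le0.724 .$$
Using $x$ in place of the scale makes the argument independent of the individual masses. In this section $p,q,r$ count the multiplets active at the scale considered.

For $0.18\le x\le0.6$ we take, with $\xi=x-0.18$,
$$\phi=0.204+1.34x-0.3x^2,\qquad f=\frac{\xi^2}{1.15+3.4\xi}.$$
For $0.6\le x\le0.724$ we take, with $\zeta=x-0.6$,
$$\phi=1.7x-0.12,\qquad f=f(0.6)+0.234\zeta-0.05\zeta^2 .$$
For $x<0.18$ we set $f=0$ and use $u_3>0.34$, which follows from the Lemma.

These choices give $u_3\ge\frac32x$, $f\le0.135x$ and $xf'\ge f$. The point (2.5) lies inside the region, since $\phi(0.724)=1.1108$ and $f(0.724)<0.0967$. Throughout, $u_3\le1.12$ and $u_1,u_2\le0.63$.

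### 5.1 Electroweak couplings and the top Yukawa coupling

For $t\ge0$ we have $q\ge4$, and (2.2) gives $da_2/dt\le0.395$ and $da_1/dt\le-4.1$. Hence
$$u_2\ge\hat u_2=0.393-0.0049t,\qquad u_1\ge\hat u_1=0.224+0.0164t .$$
For $t<0$ we take $(\hat u_1,\hat u_2)=(0.218,0.393)$. At these values, for $t\le5.2$, the functions of Appendix B satisfy
$$P\ge0.2159,\qquad\Gamma\le3.95,\qquad\tfrac94\hat u_2+\tfrac{17}{20}\hat u_1\ge1.0695 .$$

In the region, $\partial\gamma/\partial u_2>2.1$ and $\partial\gamma/\partial u_1>0.79$. We may therefore evaluate $\gamma$ at $\hat u_{1,2}$. Using $x\le2u_3/3$ and $\lambda<0.5$ in its two-loop part gives
$$\gamma\ge7.94u_3+(0.565-0.0282p)u_3^2+1.06-4.5x>0 .\tag{5.1}$$
So $x$ decreases.

### 5.2 The upper bound on $\lambda$

Dropping the negative two-loop terms gives
$$\beta\le24.6\lambda^2+12.7\lambda x-5.86x^2+(0.107-0.97\lambda)\Gamma .$$
Maximising over $x$ yields $\beta\le32\lambda^2$ whenever $\lambda\ge0.11$. The range of $\ln\mu$ is less than $34.98$. Hence $1/\lambda\ge1/0.11-32\kappa(34.98)>2$, and $\lambda$ cannot reach $0.5$.

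### 5.3 The boundary $u_3=\phi(x)$

Eq. (2.2) gives $du_3/d\ln\mu\ge-2\kappa\bar bu_3^2$, where
$$\bar b=7-\tfrac23p+(0.165-0.08p)u_3 .$$
The flow points inwards if $\Psi=x\phi'\gamma-\bar b\phi^2>0$. With the bound (5.1), $\Psi$ increases with $p$, so it is enough to check the smallest possible $p$.

For $x\ge0.6$ we take $p=0$ and find
$$\Psi\ge-0.11+3.03x-5.16x^2+1.96x^3 .$$
For $x<0.6$, a point on the boundary has $u_3<0.9$. By (2.6) this can happen only above 10 TeV, where $p\ge4$. We then find
$$\Psi\ge-0.18+1.27x-0.15x^2-2.25x^3 .$$
Each cubic is concave on its interval and positive at both ends. So this boundary is never crossed.

### 5.4 The boundary $\lambda=f(x)$

Here the flow points inwards if $\Phi=\beta+2xf'\gamma>0$. Appendix B gives
$$\partial\beta/\partial u_2>0.86-9\lambda,\qquad\partial\beta/\partial u_1>0.14-1.8\lambda .$$
Since $xf'\ge\lambda$ and $\lambda<0.1$, $\Phi$ increases with $u_1$ and $u_2$. We may again set $u_{1,2}=\hat u_{1,2}$.

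At these values the two-loop terms of $\beta$ are bounded as follows.

- The pure gauge terms exceed $-0.2$.
- The terms proportional to $x$ and free of $\lambda$ have a positive sum.
- The terms containing $\lambda$ add up to at least $65\lambda xu_3$. This uses $\lambda\le0.135x$ and $x\le2u_3/3$.

Thus
$$\beta\ge24\lambda^2+\lambda(12x+0.41xu_3-3.95)+0.214-x^2(6.004+0.203u_3-0.189x).\tag{5.2}$$

For $x\le0.183$, (5.2) is positive by itself, and so is $\Phi$. For larger $x$ we have $f'>0.013x$. The lower bound on $\Phi$ from (5.1) and (5.2) then increases with $u_3$, and we may put $u_3=\phi(x)$ and $p=6$.

**For $0.183\le x\le0.6$** this gives
$$\gamma\ge2.69+6.35x-1.92x^2,\qquad\beta\ge24f^2+f(12x+0.6x^2-3.95)+0.214-6.075x^2 .$$
Expanding in $\xi$,
$$(1.15+3.4\xi)^2\,\Phi\ge0.022+0.364\xi-0.328\xi^2-7.76\xi^3+23.29\xi^4-11.02\xi^5 .$$
For $\xi\le0.42$ the last two terms are at least $18.6\xi^4$. Also $7.76\xi^2-18.6\xi^3\le0.201$ and $0.328\xi\le0.138$. Since $0.364>0.201+0.138$, the polynomial is positive.

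**For $0.6\le x\le0.724$** we have $\gamma\ge0.11+8.83x+1.14x^2$, and the coefficient $6.075$ is replaced by $5.98+0.157x$. Expanding in $\zeta$,
$$\Phi\ge0.010-0.008\zeta+0.43\zeta^2-2.86\zeta^3-0.2\zeta^4 ,$$
which is positive for $0\le\zeta\le0.124$.

The flow therefore stays in the region, and $\lambda>f(x)\ge0$. ∎

## 6 Summary and outlook

For $10^{16}\le M_{\rm GUT}/{\rm GeV}\le10^{17}$ and $\alpha_{\rm GUT}\le0.04$, we have solved the two-loop unification problem for TeV-scale vector-like fermions in any number of representations. There are exactly 48 spectra, and twelve more unify at a higher scale. For 58 of these 60 we have proved that the Higgs quartic coupling remains positive.

The results have the following limits.

- They concern the two-loop equations at the central inputs, without GUT-scale thresholds. The inclusion of Q+D and the exclusion of $(p,q)=(5,6)$ are established with margins smaller than the effect of the error on $\alpha_s$. Theorem 2 likewise depends on the central top mass.
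- The lower edges of the mass window are close to the LHC limits on stable particles collected in [3]. These are 1.7–2.0 TeV for coloured and 0.8–1.2 TeV for colourless fermions. Some of our mass choices fall slightly below them, and we have not made a collider study of each model.
- Ten of the 22 candidates with $B=3$ remain undecided. Theorem 2 does not cover Q+D, whose stability was checked in [2], or V+L+G.
- Solutions with a larger $\alpha_{\rm GUT}$, a lower $M_{\rm GUT}$ or lighter fermions exist [2,3] and are not classified here.

It would be interesting to extend the method to stronger unified couplings, where further classes enter, and to embed the spectra of Table 1 in complete unified models.

## Appendix A: Representations and group factors

The table lists the non-zero rows $i$ of $\delta m_{ij}$, computed from (2.3). It also gives the coefficients in (4.6), defined by
$$\omega=b_2-\tfrac25b_1-\tfrac35b_3,\qquad\rho_j=m_{2j}-\tfrac25m_{1j}-\tfrac35m_{3j}.$$

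| | $(p,q,r)$ | rows of $\delta m$ | $\omega$ | $(\rho_1,\rho_2,\rho_3)$ |
|---|---|---|---|---|
| SM | | | −0.6067 | (−1.352, 2.053, 24.08) |
| Q | (2,3,1) | 1: (1/150, 3/10, 8/15); 2: (1/10, 49/2, 8); 3: (1/15, 3, 76/3) | 1.1467 | (0.057, 22.58, −7.413) |
| L | (0,1,3) | 1: (9/50, 9/10, 0); 2: (3/10, 49/6, 0) | 0.5067 | (0.228, 7.807, 0) |
| V | (0,2,0) | 2: (0, 64/3, 0) | 1.3333 | (0, 21.33, 0) |
| T | (0,4,18) | 1: (108/25, 72/5, 0); 2: (24/5, 128/3, 0) | 1.7067 | (3.072, 36.91, 0) |
| D | (1,0,2) | 1: (4/75, 0, 16/15); 3: (2/15, 0, 38/3) | −0.5067 | (−0.101, 0, −8.027) |
| U | (1,0,8) | 1: (64/75, 0, 64/15); 3: (8/15, 0, 38/3) | −0.8267 | (−0.661, 0, −9.307) |
| G | (3,0,0) | 3: (0, 0, 48) | −1.2 | (0, 0, −28.8) |
| S′ | (5,0,4) | 1: (8/75, 0, 16/3); 3: (2/3, 0, 250/3) | −2.2133 | (−0.443, 0, −52.13) |
| S | (5,0,16) | 1: (128/75, 0, 64/3); 3: (8/3, 0, 250/3) | −2.8533 | (−2.283, 0, −58.53) |
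| E | (0,0,6) | 1: (36/25, 0, 0) | −0.32 | (−0.576, 0, 0) |

## Appendix B: Two-loop beta functions

The SM terms are from [8]. The terms due to the new fermions are those of [2], converted to our normalisation of $\lambda$. Define
$$P=\tfrac98u_2^2+\tfrac9{20}u_1u_2+\tfrac{27}{200}u_1^2,\qquad\Gamma=9u_2+\tfrac95u_1 .$$
Then
$$\beta=24\lambda^2+12\lambda x-6x^2-\lambda\Gamma+P+\kappa\beta_2,\qquad\gamma=8u_3+\tfrac94u_2+\tfrac{17}{20}u_1-\tfrac92x+\kappa\gamma_2 ,$$
where
$$\begin{aligned}
\beta_2={}&-312\lambda^3+\lambda^2\left(108u_2+\tfrac{108}5u_1-144x\right)+\lambda x\left(80u_3+\tfrac{45}2u_2+\tfrac{17}2u_1-3x\right)\\
&+\lambda\left[\left(5q-\tfrac{73}8\right)u_2^2+\tfrac{117}{20}u_1u_2+\left(\tfrac{1887}{200}+\tfrac r5\right)u_1^2\right]\\
&+x^2\left(30x-32u_3-\tfrac85u_1\right)+x\left(-\tfrac94u_2^2+\tfrac{63}{10}u_1u_2-\tfrac{171}{100}u_1^2\right)\\
&+\left(\tfrac{305}{16}-2q\right)u_2^3-\left(\tfrac{289}{80}+\tfrac{2q}5\right)u_2^2u_1-\left(\tfrac{1677}{400}+\tfrac{2r}{25}\right)u_2u_1^2-\left(\tfrac{3411}{2000}+\tfrac{6r}{125}\right)u_1^3,\\[4pt]
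\gamma_2={}&\left(108-\tfrac{40p}9\right)u_3^2-36xu_3+12x^2+12\lambda x-6\lambda^2-u_3\left(9u_2+\tfrac{19}{15}u_1\right)\\
&-x\left(\tfrac{225}{16}u_2+\tfrac{393}{80}u_1\right)+\left(\tfrac{23}4-\tfrac q2\right)u_2^2+\tfrac9{20}u_1u_2-\left(\tfrac{1187}{600}+\tfrac{29r}{450}\right)u_1^2 .
\end{aligned}$$
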